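\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cC}{{\cal C}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\hf}{\tfrac12}
\newcommand{\thf}{\tfrac32}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\centerline{\large\bf Dirac Equation in Affine-Metric and Purely Affine}
\medskip
\centerline{\large\bf Gravitation Theories}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

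\begin{abstract}
We extend the massive Dirac equation to a world spinor equation which needs no
metric, has finitely many irreducible constituents and contains exactly one
Dirac field. In four dimensions no such extension is completely reducible, and
all of them give this field the same coupling to a general linear connection,
up to parity.
\end{abstract}

\section{}

Gravity is treated here as a gauge theory of the general linear group.

Let $X$ be an oriented 4-manifold with a spin structure, $K$ a general linear
connection on it, and $h$ a tetrad field with metric $g$. Giachetta and
Sardanashvily \cite{gs} showed that one covariant derivative of Dirac fields,
\begin{equation}
\wt D_\mu=\partial_\mu+\tfrac18\,\om^{ab}{}_\mu[\g_a,\g_b],\qquad
\om^a{}_{b\mu}=h^a_\sigma(\partial_\mu h^\sigma_b+K^\sigma{}_{\nu\mu}h^\nu_b),
\label{gs}
\end{equation}
serves Einstein's theory, the gauge theory and the affine-metric theory alike.
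This universality has two limits. First, a tetrad is needed, so purely affine
theories are not covered. Second, the operator $\g^\mu\wt D_\mu$ responds to
only 8 of the 64 components of $K$, and Lorentz covariance allows further
couplings with arbitrary constants.

Without a tetrad, a fermion must be a world spinor \cite{heh,nee}. Its values
lie in a representation $W$ of the double cover $G$ of $SL(4,\R)$ on which the
kernel of the covering acts by $-1$. Such a representation is
infinite-dimensional. The $\g$-matrices are replaced by a {\it vector
operator}, that is, an intertwiner $\G:V\ot W\to W$, where $V=\C^4$ is the
space of covectors. The field equation is
\begin{equation}
(i\cD-m)\Psi=0,\qquad \cD=\G^\mu\nabla_\mu , \label{eq}
\end{equation}
where $\nabla$ is induced by $K$. The mass term requires only a volume element.

Let $\Delta=\Delta_+\oplus\Delta_-$ be the space of Dirac spinors. Denote by
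$\Pi$ the projector of $W$ onto the sum of all its components of types
$\Delta_\pm$. We call $\Pi W$ the {\it Dirac sector}, and we call $(W,\G)$ an
{\it affine extension} of the Dirac equation if
\[
\Pi W=\Delta,\qquad \Pi\,\G(v)\,\Pi=\g(v),\quad v\in V.
\]
It has {\it finite length} if $W$ has a finite composition series. The precise
setting is given in Sections 2 and 3. Our results are as follows.

\begin{theorem}
There exists an affine extension of finite length. It can be chosen so that, in
flat space, for every non-null momentum and all but countably many $m$, the
equation (\ref{eq}) has a nonzero plane wave solution. No growth condition is
imposed on the components of this solution.
\end{theorem}

\begin{theorem}
Every affine extension of finite length has the following properties.

(i) It is not a direct sum of irreducible representations; in particular, it is
not unitary. The two Weyl halves of its Dirac sector have the infinitesimal
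characters
\[
\beta=[\hf,0,0,-\hf],\qquad
\theta=[\tfrac34,\tfrac14,-\tfrac14,-\tfrac34].
\]

(ii) For all $h$ and $K$, one has $\Pi\nabla_\mu\Pi=\wt D_\mu$ and
\begin{gather}
\Pi\,\cD\,\Pi=\g^\mu\Bigl[\wt D_\mu+\tfrac1{12}\,q_\mu(3\mp\g_5)\Bigr],
\label{block}\\
q^\mu=\nabla_\nu g^{\nu\mu}
-\tfrac14 g^{\mu\nu}g_{\sigma\tau}\nabla_\nu g^{\sigma\tau}.\nonumber
\end{gather}
Here $\g_5=\pm1$ on $\Delta_\pm$, and the upper sign holds if $\Delta_+$ has
the character $\beta$.

(iii) Two connections give the same operator $\cD$ if and only if they differ
by a projective term $\delta^\sigma_\nu\xi_\mu$. Thus $\cD$ responds to 60
components of $K$.
\end{theorem}

\begin{theorem}
In dimension $n\geq3$, an affine extension which is a direct sum of irreducible
representations exists if and only if $n$ is not divisible by $4$. One
irreducible representation suffices for odd $n$, and two suffice for
$n\equiv2\pmod4$.
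\end{theorem}

For Lorentz and Weyl connections, $q=0$ and (\ref{block}) is exactly the
operator of \cite{gs}. For other connections, affine covariance forces one
additional term and fixes its coefficients.

Affine versions of the Dirac equation have a long history. Mickelsson
\cite{mic} gave covariant massless and massive extensions. According to
\cite{ks}, on whose account of that work we rely, their irreducible content and
unitarity were left undetermined. Cant and Ne'eman \cite{cn} used
multiplicity-free representations and obtained a Poincar\'e invariant equation.
Kirsch and \v Sija\v cki \cite{ks} studied the conditions on $\G$ without
deriving an affine equation. They argued that the mass must vanish for
finite-dimensional representations, and expected the same in infinite
dimension; see also \cite{sij}. Theorem 1 shows that a mass term is consistent
there. The three-dimensional equation of \cite{sij} uses infinitely many
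irreducible representations, while Theorem 3 needs one.

Other approaches keep the metric. The universal spinor bundle \cite{mn} lies
over the bundle of metrics, as the composite bundle of \cite{gs} does. Adak
{\it et al.} \cite{ada} add vector and axial nonmetricity terms, like those in
(\ref{block}), with free constants. Wheeler \cite{whe} couples a Dirac field to
the whole connection by identifying $\mathfrak{gl}(4,\R)$ with a Clifford
algebra.

Our statements concern field equations, and we claim no particle
interpretation. The equation (\ref{eq}) has no mass shell, as is to be expected
without a metric. The block (\ref{block}) is a truncation, since the Dirac
sector is coupled to the other components. We shall also see that the Hermitian
form $\bar\psi\psi$ cannot extend to $W$. A Lagrangian for (\ref{eq}) is
$\langle\Psi',(i\cD-m)\Psi\rangle$, with an independent field $\Psi'$ in the
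dual representation.

\section{}

We first fix the algebraic setting, for any $n\geq3$.

Let $V=\C^n$ have the orthonormal basis $e_a$. Put $\fg=\mathfrak{sl}(V)$. Let
$G$ be the double cover of $SL(n,\R)$, and $H=Spin(n)$ its maximal compact
subgroup, with complexified Lie algebra $\fh$. A {\it module} is a
$(\fg,H)$-module. It is thus a direct sum of finite-dimensional representations
of $H$. In a module of finite length, these have finite multiplicities. Finite
length is preserved by tensor products with finite-dimensional modules
\cite{wal}.

The matrix units $E_{ab}$ act on a module through their traceless parts. Let
$\Delta$ be an irreducible module of the Clifford algebra
$\g_a\g_b+\g_b\g_a=2\delta_{ab}$. For $a\neq b$, the element $E_{ab}-E_{ba}$ of
$\fh$ acts on $\Delta$ as $\hf\g_a\g_b$.

An infinitesimal character is written as an unordered list
$\la=[\la_1,\dots,\la_n]$, defined up to a common shift of the entries. It is
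the character of the Verma module $M(\la)$ of highest weight $\la-\rho$, where
$\rho_a=\frac{n+1}2-a$. If $\sum\la_a=0$, the Casimir operator
$\cC=\sum E_{ab}E_{ba}$ takes the value $\sum\la_a^2-\sum\rho_a^2$. A module
$N$ of finite length is the direct sum of its components $\pr_\la N$ with
generalized character $\la$.

We use four known facts.

(A) If $N=\pr_\la N$, only the characters $\la+e_i$ occur in $V\ot N$, and only
the characters $\la-e_i$ occur in $V^*\ot N$ \cite{kos}. We say that $\la+e_i$
is obtained by {\it raising} the entry $\la_i$. When $\sum\la_a=0$, the
endomorphism
\begin{equation}
\Om=\sum_{a,b}E_{ab}\ot E_{ba}+\tfrac{n-1}2
=\hf(\cC_{V\ot N}-\cC_V-\cC_N)+\tfrac{n-1}2 \label{om}
\end{equation}
has the single eigenvalue $\la_i$ on $\pr_{\la+e_i}(V\ot N)$. Raising entries
of different values gives different values of $\cC$, and so different
characters.

(B) A projective functor is a direct summand of a functor $E\ot(\cdot)$,
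$\dim E<\infty$, on $\fg$-modules which are finite over the centre $Z$ of
$U(\fg)$. Two projective functors are isomorphic if they act in the same way on
the classes of Verma modules in the Grothendieck group \cite{bg}. This action
is found from $[E\ot M(\la)]=\sum_\nu[M(\la+\nu)]$, where $\nu$ runs over the
weights of $E$.

(C) An irreducible module $L$ has a nonzero linear functional $\ell$ such that
\[
\ell E_{ab}=0\quad(a>b),\qquad \ell E_{aa}=(\la_a-\rho_a)\ell ,
\]
where $\la$ is some ordering of its character. This is Casselman's
subrepresentation theorem \cite{wal}.

(D) A module $N$ of finite length is the space of $H$-finite vectors of a
unique smooth Fr\'echet representation $N^\infty$ of $G$ of moderate growth.
Morphisms of modules extend to these representations \cite{cas,wal}.

For a module $N$, put $F(N)=\Hom_H(\Delta,N)$. The functor $F$ is exact. Write
an element of $F(V\ot N)$ as $\vf=\sum e_a\ot\vf_a$. There are natural maps
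\begin{align*}
j&:F(N)\to F(V\ot N), & jf&=\sum_a e_a\ot f\g_a,\\
\ve&:F(V\ot N)\to F(N), & \ve\vf&=\sum_a\vf_a\g_a .
\end{align*}
A vector operator $\G$ on $W$, with $\G_a=\G(e_a)$, defines the endomorphism
\[
A=F(\G)\,j,\qquad Af=\sum_a\G_af\g_a ,
\]
of $F(W)$. It depends only on $\Pi\G\Pi$. For an affine extension, $A^2=n^2$.

\section{}

We now describe the geometry of the operator $\cD$ for $n=4$. One pair
$(W,\G)$ has two realizations.

The spin structure is a double cover $\wt{LX}$ of the oriented frame bundle,
with structure group $G\times\R_+$. Let $\R_+$ act trivially on $W$. By (D), we
have the associated bundle with fibre $W^\infty$, on which $K$ induces a
connection $\nabla$. A covector is an element of $V$ times a density of weight
$1/4$. Hence $\cD=\G^\mu\nabla_\mu$ maps sections of this bundle to sections of
weight $1/4$, and $m$ in (\ref{eq}) is a density of that weight. This operator
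is generally covariant and is built from $K$ alone.

Finite-dimensional Lorentz components appear in the second realization. The
groups $H$ and $L_s=SL(2,\C)$ have the same complexification. So $W$ is also a
$(\fg,L_s)$-module, with the same components and the same matrices $E_{ab}$ and
$\G_a$. This is the deunitarizing automorphism of Ne'eman and \v Sija\v cki
\cite{heh,sij}. Since our formulas are complex-linear, we may derive them in
the basis $e_a$.

As in \cite{gs}, regard $\wt{LX}$ as an $L_s$-principal bundle over the bundle
$\Sigma=\wt{LX}/L_s$, whose sections are tetrad fields. Put
\[
W_\Sigma=(\wt{LX}\times W)/L_s\to\Sigma .
\]
Let $\vartheta$ be the $\mathfrak{gl}(V)$-valued connection form of $K$ on
$\wt{LX}$. It is $L_s$-equivariant and reproduces the generators of $L_s$.
Therefore $\nabla=d+\vartheta$ is a connection on $W_\Sigma$, and $\G$ is
parallel. The curvature of $\nabla$ is that of $K$, so it vanishes along the
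fibres of $\Sigma\to X$. In this sense the tetrad is a pure gauge variable.

The operators $E_{ab}$ and $\G_a$ join each isotypic component of $W$ to
finitely many others. They therefore act also on the direct product
$\overline W$ of these components. The plane waves of Theorem 1 take values in
$\overline W$.

Along a tetrad field $h$, we have
$\vartheta_\mu h^a=-\om^a{}_{b\mu}h^b$ and
$\nabla_\mu g^{ab}=\om^{ab}{}_\mu+\om^{ba}{}_\mu$. The antisymmetric part of
$\vartheta_\mu$ acts on the Dirac sector as in (\ref{gs}). With the shear
generators $\hat E_{bc}=\hf(E_{bc}+E_{cb})$, we get
\begin{equation}
\nabla_\mu\Pi=\wt D_\mu\Pi-\hf(\nabla_\mu g^{bc})\,\hat E_{bc}\Pi .
\label{split}
\end{equation}
The shears have Lorentz type $(1,1)$, which does not occur in
${\rm End}\,\Delta$. Thus $\Pi\hat E_{bc}\Pi=0$ and
$\Pi\nabla_\mu\Pi=\wt D_\mu$. The same computation applies in the first
realization when $g$ is positive definite.

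\section{}

The restrictions on $\G$ come from the following selection rule, valid for all
$n\geq3$. Write $m_\la(z)$ for the number of entries of $\la$ equal to $z$.

\begin{lemma}
Let $L$ be an irreducible module with character $\la$ and $F(L)\neq0$. Then
$F(L)$ is spanned by one element $f$, and
\[
\dim F\bigl(\pr_{\la+e_i}(V\ot L)\bigr)
=\max\{0,\ m_\la(\la_i)-m_\la(\la_i+\hf)\}.
\]
If this number is positive, the corresponding component of $jf$ is nonzero.
\end{lemma}

We call the step $\la\to\la+e_i$ {\it open} if this number is positive, and
{\it closed} otherwise. The first assertion of the lemma is known from the
theory of small $K$-types \cite{lee,os,wal}. The computation in Step 2 is of
the Perelomov--Popov type \cite{pp}.

\medskip
{\it Proof. Step 1.} Choose $f\neq0$ in $F(L)$ supported on an irreducible
summand $\Delta_0$ of $\Delta$, and let $\Pi_0$ be the projector onto
$\Delta_0$. Then $L$ is a quotient of
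${\cal M}=U(\fg)\ot_{U(\fh)}\Delta_0$. We claim that
\begin{equation}
F({\cal M})=Zf,\qquad F(V\ot{\cal M})=Z[\Om]\,jf, \label{cyc}
\end{equation}
where $Z$ acts on the factor $\cal M$.

Filter $\cal M$ by degree. The associated graded space consists of
$\Delta_0$-valued polynomials in a traceless symmetric matrix $x$. The Casimir
operators have symbols $\tr x^k$, and $\Om$ has the symbol $x$ acting on $V$.
The symbol of an element of $F(V\ot{\cal M})$ is an equivariant family of maps
$\vf_a(x):\Delta\to\Delta_0$. It is determined by its values at
$x={\rm diag}(x_1,\dots,x_n)$.

Such an $x$ is fixed by the elements $\g_b\g_c$ of $H$, which generate the even
Clifford algebra. Each $\vf_a(x)\g_a$ commutes with them. By Schur's lemma,
$\vf_a(x)=p_a(x)\Pi_0\g_a$ for some polynomials $p_a$. Signed permutation
matrices permute the $p_a$ together with the $x_a$. So $p_1$ is symmetric in
$x_2,\dots,x_n$, and $p_a=\sum_kc_k(x)x_a^k$ with symmetric polynomials $c_k$
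independent of $a$. This is the symbol of an element of $Z[\Om]jf$. Induction
on the degree gives the second equality in (\ref{cyc}). The same argument
without the index $a$ gives the first.

Hence $F(L)=\C f$ and $F(V\ot L)=\C[\Om]jf$. The argument applies equally to
$V^*\ot L^\vee$, where $L^\vee$ is the contragredient module. By transposition,
the maps $\ve\Om^k$, $k\geq0$, separate the points of $F(V\ot L)$.

{\it Step 2.} Take $\ell$ as in (C). We have $\ell f\neq0$, because $f(\Delta)$
generates $L$ and $\fg$ is the sum of $\fh$ and the lower triangular
subalgebra. For $\vf\in F(V\ot L)$, put $y_a(\vf)=\ell\vf_a\g_a$ (no sum). By
definition,
\[
(\Om\vf)_a=\sum_bE_{ba}\vf_b+\tfrac{n-1}2\vf_a .
\]
The terms with $b>a$ are annihilated by $\ell$. For $b<a$, we have
$\ell E_{ba}=\ell(E_{ba}-E_{ab})$, and the $H$-equivariance of $\vf$ gives
\[
(E_{ba}-E_{ab})\vf_b=-\vf_a+\hf\vf_b\g_b\g_a .
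\]
It follows that
\[
y_a(\Om\vf)=\la_ay_a(\vf)+\hf\sum_{b<a}y_b(\vf).
\]
Take $\vf=(z-\Om)^{-1}jf$ and put $s_a=\ell f+\hf\sum_{b\leq a}y_b(\vf)$. Since
$y_a(jf)=\ell f$, we find $(z-\la_a)y_a(\vf)=s_{a-1}$. Thus
$s_a=s_{a-1}(z-\la_a+\hf)/(z-\la_a)$. As $\ell\ve\vf=\sum_ay_a(\vf)$, we obtain
\begin{equation}
\ve(z-\Om)^{-1}jf=2\bigl(c(z)-1\bigr)f,\qquad
c(z)=\prod_{a=1}^n\frac{z-\la_a+\hf}{z-\la_a}. \label{res}
\end{equation}

{\it Step 3.} By Step 1, a polynomial $r(\Om)$ vanishes on $F(V\ot L)$ if and
only if $\ve\Om^kr(\Om)jf=0$ for all $k$. By (\ref{res}), this means that
$r(z)c(z)$ is a polynomial. Therefore $F(V\ot L)\cong\C[z]/(d)$, where $d$ is
the reduced denominator of $c$, the operator $\Om$ acts as $z$, and $jf$
corresponds to 1. The order of $d$ at $\la_i$ is the number stated in the
lemma. It remains to apply (A). \hfill$\square$

\section{}

We turn to Theorems 2 and 3. Let $W$ be a direct sum of modules of finite
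length, with $\dim F(W)<\infty$. Only finitely many summands meet the Dirac
sector. Compressing $\G$ to them leaves $A$ unchanged, so we may assume that
$W$ has finite length. Split $A$ into blocks
$A_{\la'\la}:F(\pr_\la W)\to F(\pr_{\la'}W)$. Then
\begin{equation}
\tr A^2=\sum_{\la,\la'}\tr(A_{\la\la'}A_{\la'\la}). \label{trace}
\end{equation}

In a nonzero term, $\la'$ arises from $\la$ by raising an entry $a$. Raising an
entry $b$ of $\la'$ then returns $\la$, necessarily shifted by $2/n$. The group
algebra of the additive group $\C$, with basis $\tau^z$, is an integral domain.
In it, this condition reads
\begin{equation}
(\tau^{2/n}-1)\sum_i\tau^{\la_i}=(\tau-1)(\tau^a+\tau^b). \label{two}
\end{equation}

\begin{lemma}
Let $n=4$ and $\tr A^2\neq0$. Then both $\beta$ and $\theta$ occur in the Dirac
sector, and $W$ is not a direct sum of irreducible modules.
\end{lemma}

{\it Proof.} By (\ref{two}), a pair which contributes to (\ref{trace}) has the
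form
\[
\la=[a,a+\hf,b,b+\hf],\qquad \la'=[a+1,a+\hf,b,b+\hf].
\]
Put $d=a-b$. Exchanging $\la$ and $\la'$ replaces $d$ by $-d-\hf$. The values
$d=\hf$ and $d=-1$ give the pairs $(\beta,\theta)$ and $(\theta,\beta)$. We
show that $A_{\la\la'}A_{\la'\la}$ is nilpotent for all other $d$. After an
exchange, we may assume that $d\notin\{\hf,-\hf,-1\}$. The step $\la\to\la'$ is
then closed.

On modules of generalized character $\la$, consider the projective functor
\[
TN=\pr_\la\bigl(V\ot\pr_{\la'}(V\ot N)\bigr).
\]
On a Verma class, $T^2$ raises entries of values $a$, $b$, $a+\hf$, $b+\hf$ in
turn. If $d\neq0$, the entry to be raised is unique at each step. If $d=0$,
there are two choices at the first step and two at the third. In all cases each
of the four entries is raised once, which leaves the weight of $\fg$ unchanged.
By (B), $T^2\cong{\rm Id}^{\oplus k}$ with $k=1$ or $4$.

Put $N=\pr_\la W$. Since $j$ is natural,
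\[
(A_{\la\la'}A_{\la'\la})^2=F(\G^{(4)})\,j^{(4)} .
\]
Here $\G^{(4)}:T^2N\to N$ is composed of four blocks of $\G$, and the natural
transformation $j^{(4)}:F\to FT^2$ is composed of four components of $j$. Using
$T^2\cong{\rm Id}^{\oplus k}$, write the right-hand side as
$\sum_{i=1}^kF(u_i)\,t_i$. The $u_i$ are module endomorphisms of $N$, and the
$t_i$ are natural endomorphisms of $F$.

The first step is closed, so by Lemma 1 the $t_i$ vanish on irreducible
modules. Let $N=N_0\supset N_1\supset\dots$ be the radical series of $N$. Its
quotients are semisimple and $F$ is exact, whence
$t_iF(N_r)\subset F(N_{r+1})$. The $u_i$ preserve each $N_r$. This proves
nilpotency.

Thus only the pair $\beta,\theta$ contributes to (\ref{trace}), and both
$A_{\beta\theta}$ and $A_{\theta\beta}$ are nonzero. The step
$\theta\to\beta$ raises the entry $-\frac34$ and is closed. If $W$ were a sum
of irreducible modules, Lemma 1 would give $A_{\beta\theta}=0$.
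\hfill$\square$

\medskip
Lemma 2 also covers any finite number of Dirac fields on which $\G$ reduces to
$c_1\g,\dots,c_r\g$ with real $c_i\neq0$, since then $\tr A^2=32\sum c_i^2$.

\medskip
{\it Proof of Theorem 2.} Part (i) follows from Lemma 2, because $Z$ acts by
scalars on each of $\Delta_\pm$.

For (ii), we need the block $\Pi\G_a\hat E_{bc}\Pi$. The type $(\hf,\hf)$
occurs once in $(\hf,\hf)\ot(1,1)$. On each Weyl half there is therefore a
constant $t$ such that
\[
\Pi\G_a\hat E_{bc}\Pi
=t\,(\delta_{ab}\g_c+\delta_{ac}\g_b-\hf\delta_{bc}\g_a).
\]
For $a\neq b$, the antisymmetric part of $E_{ba}$ acts on $\Delta$ as
$\frac14\g_b\g_a$. Hence
\[
\sum_a\Pi\G_aE_{ba}\Pi=(\tfrac92t-\tfrac34)\g_b .
\]
On the other hand, $\sum_a\G_aE_{ba}w=\G\bigl((\Om-\thf)(e_b\ot w)\bigr)$. Use
(\ref{om}), the relation $\G\,\cC_{V\ot W}=\cC_W\G$, and the values
$\cC_V=\frac{15}4$ and $\cC(\theta)-\cC(\beta)=\frac34$. They give
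$\frac92t-\frac34=-\frac32$ on the half of character $\beta$, and
$\frac92t-\frac34=-\frac94$ on the half of character $\theta$. So $t=-\frac16$
and $t=-\frac13$, respectively. By (\ref{split}),
\[
\Pi\cD\Pi=\g^\mu\wt D_\mu-t\,q_\mu\g^\mu ,
\]
which is (\ref{block}).

For (iii), note that projective terms act trivially on $W$. Let the two
connections differ by a tensor $\Phi^a{}_{bc}$ with $\Phi^a{}_{ac}=0$. The
change of $\cD$ is given by the $\fg$-equivariant map
\[
V\ot\fg\to{\rm End}\,W,\qquad v\ot\xi\mapsto\G(v)\xi .
\]
The space $V\ot\fg$ is the sum of three irreducible modules, of dimensions 4,
20 and 36. It suffices to show that none of them is annihilated. Put
$u_b=\Phi^c{}_{bc}$ and $w_b=\Phi_b{}^c{}_c$. The block (\ref{block}) changes
by
\[
\tfrac14\Phi_{abc}\g^{[a}\g^b\g^{c]}+\tfrac14\g(u-w)-t\,\g(u+w).
\]
The first module consists of
$\Phi^a{}_{bc}=\delta^a_c\xi_b-\frac14\delta^a_b\xi_c$, and the change is
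$(\frac34-\frac92t)\g(\xi)\neq0$. The second consists of traceless tensors
antisymmetric in $b,c$. It contains the totally antisymmetric $\Phi_{abc}$, for
which only the first term survives and is nonzero. The third consists of
traceless tensors symmetric in $b,c$. It contains
$5\xi^ag_{bc}-\delta^a_b\xi_c-\delta^a_c\xi_b$, for which $u=0$ and $w=18\xi$.
The change is then $-18(\frac14+t)\g(\xi)\neq0$. \hfill$\square$

\medskip
The form $\bar\psi\psi$ pairs $\Delta_+$ with $\Delta_-$. By (i), the operator
$\cC$ has different real eigenvalues on these spaces. They are thus orthogonal
for every invariant Hermitian form on $W$, and $\bar\psi\psi$ does not extend.

\medskip
{\it Proof of Theorem 3.} Let $n=4k$, and let $W$ be an affine extension which
is a sum of irreducible modules. Some term in (\ref{trace}) is nonzero, and by
Lemma 1 both of its steps are open. Put
\[
s(a)=\{a+i/2k:\ 0\leq i<2k\}.
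\]
By (\ref{two}), $\la=s(a)\cup s(b)$ and $\la'=s(a+\frac1{2k})\cup s(b)$, with
multiplicities. The string $s(a)$ contains both $a$ and $a+\hf$. So the first
step is open only if $s(b)$ contains $a$ but not $a+\hf$, which forces
$a-b\geq\hf$. In the same way, the second step is open only if
$b-a-\frac1{2k}\geq\hf$. These inequalities are incompatible.

For the converse, let $\Delta_0$ be an irreducible summand of $\Delta$. For
every $\la$ there is exactly one irreducible module $L(\la,\Delta_0)$ of
character $\la$ which contains $\Delta_0$. It exists as a subquotient of a
principal series, by Frobenius reciprocity. It is unique because, by
(\ref{cyc}), the largest quotient of $\cal M$ with character $\la$ contains its
generating subspace $\Delta_0$ once, and so has a single maximal submodule.

Suppose that $\la\to\la'$ is open, and that each of $\la,\la'$ has distinct
entries. By (B), the functor $\pr_{\la'}(V\ot\cdot)$ is an equivalence, with
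inverse $\pr_\la(V^*\ot\cdot)$. By Lemma 1, it sends $L(\la,\Delta_0)$ to
$L(\la',\Delta_0')$, where $\Delta_0'=\g(V)\Delta_0$. The resulting map
\[
V\ot L(\la,\Delta_0)\to L(\la',\Delta_0')
\]
is nonzero on $jf$. After rescaling, it therefore reduces to $\g$.

For odd $n$, take $\la=[0,\frac1n,\dots,\frac{n-1}n]$. Raising 0 is an open
step from $\la$ to itself, so $L(\la,\Delta)$ is an affine extension. For
$n=2k$ with $k$ odd, let $\la$ have the entries $i/k$ and $b+i/k$, where
$0\leq i<k$ and $b$ is irrational. Raising 0 and then $b$ gives open steps
$\la\to\la'\to\la$. So $L(\la,\Delta_+)\oplus L(\la',\Delta_-)$ is an affine
extension. \hfill$\square$

\section{}

It remains to construct the extension of Theorem 1. We start from a unitary
module $U$ with no Dirac sector, and obtain $W$ by factorizing two tensor
operators of rank two.

Let $P\subset G$ be the identity component of the stabilizer of the plane
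spanned by $e_1,e_2$. Its Levi factor is covered by two copies of the
metaplectic group $Mp(2,\R)$ and the group of matrices
${\rm diag}(r,r,r^{-1},r^{-1})$, $r>0$. For $k\in\hf+{\bf Z}$, let $\sigma_k$
be the irreducible lowest weight module of $Mp(2,\R)$ with weights
$k,k+2,k+4,\dots$ Then $\C^2\ot\sigma_k=\sigma_{k-1}\oplus\sigma_{k+1}$. The
modules $\sigma_{1/2}$ and $\sigma_{3/2}$ are the unitary halves of the
oscillator representation.

Let $I(k,l;s)$ be the module obtained from $\sigma_k\ot\sigma_l\ot r^s$ by
normalized induction from $P$. We use the following standard properties of
induction \cite{wal}. The module $I(k,l;s)$ has finite length and the character
\[
[\tfrac s4+\tfrac{k-1}2,\ \tfrac s4-\tfrac{k-1}2,\
-\tfrac s4+\tfrac{l-1}2,\ -\tfrac s4-\tfrac{l-1}2].
\]
The group $P\cap H$ is a maximal torus of $H$. So an $H$-type occurs as many
times as it has weights of the form $(k+2i,\,l+2i')$ with integers
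$i,i'\geq0$. Finally, the $P$-invariant filtrations of $V$ and $\Lambda^2V$
give filtrations with the factors
\begin{align}
V\ot I(k,l;s)&:\quad I(k\pm1,l;s+1),\quad I(k,l\pm1;s-1), \label{f1}\\
\Lambda^2V\ot I(k,l;s)&:\quad I(k,l;s\pm2),\quad I(k\pm1,l\pm1;s), \label{f2}
\end{align}
where all signs are independent.

Put
\[
U=I(\hf,\thf;0).
\]
This module is unitary and has the character $\alpha=[0,0,\hf,\hf]$. Let
$\Delta_+$ be the half with weights $\pm(\hf,\hf)$. Then
$V\ot\Delta_+=\Delta_-\oplus R$, where $R$ has the weights $\pm(\thf,\hf)$,
$\pm(\hf,\thf)$ and $\pm(\hf,-\hf)$. Thus $U$ contains $R$ once and contains
neither of $\Delta_\pm$.

\begin{lemma}
There are isomorphisms
\[
\pr_\alpha(\Lambda^2V\ot U)\cong U\cong\pr_\alpha({\rm Sym}^2V\ot U),\qquad
\pr_\beta(V\ot U)\cong\pr_\beta(V^*\ot U).
\]
\end{lemma}

{\it Proof.} For $U$, the only factor in (\ref{f2}) with character $\alpha$ is
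$U'=I(\thf,\hf;0)$. Conjugate by an element of $H$ which exchanges
$(e_1,e_2)$ with $(e_3,e_4)$. This shows that $U'$ is induced from the same
representation of the Levi factor as $U$, but through the opposite parabolic
subgroup. The global character of an induced representation does not depend on
this choice \cite{hc}. So $U$ and $U'$ have the same composition factors. Both
are unitary, and therefore $U'\cong U$.

On modules $N$ of generalized character $\alpha$, (B) gives
\begin{align*}
\pr_\alpha({\rm Sym}^2V\ot N)&\cong\pr_\alpha(\Lambda^2V\ot N),\\
\pr_\beta(V\ot N)&\cong\pr_\beta\bigl(V^*\ot\pr_\alpha(\Lambda^2V\ot N)\bigr).
\end{align*}
Indeed, both functors in the first line send $[M(0,0,\hf,\hf)]$ to
$[M(1,1,\hf,\hf)]$. Both functors in the second line send it to
$[M(1,0,\hf,\hf)]+[M(0,1,\hf,\hf)]$. The same holds for every ordering of the
entries. Now put $N=U$. \hfill$\square$

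\medskip
We shall need the Dirac sectors of $U_1=\pr_\beta(V\ot U)$ and $V\ot U_1$. By
(\ref{f1}), $U_1$ has the factors $I(\hf,\hf;-1)$ and $I(\thf,\thf;1)$. Its
Dirac sector is therefore a single copy of $\Delta_+$. Apply (\ref{f1}) again.
The only factors of $V\ot U_1$ with a Dirac sector are
\begin{equation}
I(-\hf,\hf;0),\qquad I(\hf,-\hf;-2). \label{f3}
\end{equation}
In each, this sector is one copy of $\Delta_-$. Their characters are $\theta$
and $[0,\hf,\hf,2]$.

The factorization is defined as follows. A morphism $Q:V\ot V\ot N\to N$ gives
the morphism
\[
J_Q:V\ot N\to V^*\ot N,\qquad J_Q(w\ot u)(v)=Q(v,w)u .
\]
Let $N_Q$ be its image. Define $B(w):N\to N_Q$ and $C(v):N_Q\to N$ by
\[
B(w)u=J_Q(w\ot u),\qquad C(v)\zeta=\zeta(v).
\]
These define morphisms $V\ot N\to N_Q$ and $V\ot N_Q\to N$, and
$C(v)B(w)=Q(v,w)$. The images of the $B(w)$ span $N_Q$, and the $C(v)$ have no
common kernel.

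\medskip
{\it Proof of Theorem 1. Step 1.} Take $N=U$. By (A), the only character common
to $V\ot U$ and $V^*\ot U$ is $\beta$. So every $J_Q$ factors through $U_1$.
Consider two conditions on $Q$:

(a) $J_Q$ is nonzero on $\Delta_+\subset U_1$;

(b) the part of $Q(v,w)$ symmetric in $v,w$ is nonzero.

\noindent
By Lemma 3, each condition fails only on a proper complex subspace of the space
of all $Q$. Since $U$ is unitary, this space has the antilinear involution
$Q^\dagger(v,w)=Q(\bar w,\bar v)^*$. The adjoint acts on $U$ because $Q$ joins
each isotypic component to finitely many others. The fixed points form a real
form, which cannot lie in the union of two proper complex subspaces. We choose
$Q=Q^\dagger$ satisfying (a) and (b), and put $W_1=U_Q$. This is a quotient of
$U_1$ with Dirac sector $\Delta_+$.

{\it Step 2.} The operators $C_b$ give a nonzero $H$-map $V\ot\Delta_+\to U$.
The operators $\Pi B_a$ give a nonzero $H$-map $U\to V\ot\Delta_+$. As $U$
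contains $R$ once and does not contain $\Delta_-$, the composite is a nonzero
multiple of the projector onto $R$:
\[
\Pi B_aC_b\Pi=\kappa\,(\delta_{ab}-\tfrac14\g_a\g_b),\qquad\kappa\neq0 .
\]
Now exchange the two indices. The operator $Y(v,w)=B(w)C(v)$ is again a
morphism $V\ot V\ot W_1\to W_1$, and
\begin{equation}
\Pi Y_{ab}\Pi=\kappa\,(\delta_{ab}-\tfrac14\g_b\g_a)
=\tfrac\kappa2(\delta_{ab}-\tfrac14\g_a\g_b)
+\tfrac{3\kappa}2\cdot\tfrac14\g_a\g_b . \label{flip}
\end{equation}
This endomorphism of $V\ot\Delta_+$ equals $3\kappa/2\neq0$ on the summand
$\Delta_-$.

{\it Step 3.} Factorize $Y$. We get a module $W_2=(W_1)_Y$ and operators
$B'_b:W_1\to W_2$ and $C'_a:W_2\to W_1$ with $C'_aB'_b=Y_{ab}$. The module
$W_2$ is a quotient of $V\ot U_1$ and a submodule of $V^*\ot W_1$. By (A), its
characters are among $\alpha$, $\theta$ and $[0,\thf,\thf,2]$. This excludes
the second factor in (\ref{f3}). So the Dirac sector of $W_2$ is at most one
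copy of $\Delta_-$.

The endomorphism (\ref{flip}) factors through $W_2$ and is nonzero on
$\Delta_-$. Hence this copy is present, and $\Pi B'_a\Pi$ and $\Pi C'_a\Pi$ are
both nonzero. By Schur's lemma they equal $b\g_a$ and $c\g_a$, with $bc\neq0$.
Then
\[
W=W_1\oplus W_2,\qquad
\G_a=\begin{pmatrix}0&c^{-1}C'_a\\ b^{-1}B'_a&0\end{pmatrix}
\]
is an affine extension of finite length.

{\it Step 4.} A plane wave $\Psi e^{-ip\cdot x}$ solves (\ref{eq}) if
$\G(p)\Psi=m\Psi$. The complexification of $H$ acts on $\overline W$ and
carries a non-null $p$ to a multiple of $e_1$. We may therefore take $p=e_1$.

The operator $S=Q(e_1,e_1)$ on $U$ is symmetric. It is nonzero by (b) and
$H$-equivariance. Choose $\xi\in\fg$ with $\xi e_1=e_1$, so that $[\xi,S]=2S$.
For an eigenvector $u$ of $S$,
\[
2\langle u,Su\rangle=\langle u,[\xi,S]u\rangle=0 .
\]
Thus $S$ has no nonzero eigenvalue in $U$, and it vanishes on every
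finite-dimensional invariant subspace. Take $u_0$ with $Su_0\neq0$. No nonzero
polynomial in $S$ annihilates $u_0$.

Solutions $u_z$ of $(S-z)u_z=u_0$ with distinct $z$ are then linearly
independent, as one sees by applying $\prod(S-z)$ to a linear relation. Since
$U$ has countable dimension, $S-z$ is onto for at most countably many $z$. The
product $\overline U$ is the antidual of $U$. Hence, for all but countably many
$m\neq0$, there is a nonzero $u\in\overline U$ with $Su=bc\,m^2u$.

Put $\Psi_1=B_1u\in\overline W_1$. It is nonzero, since $C_1\Psi_1=Su$.
Moreover,
\[
\G_1^2\Psi_1=(bc)^{-1}B_1C_1B_1u=m^2\Psi_1 .
\]
Therefore $\Psi=m\Psi_1+\G_1\Psi_1$ is nonzero and satisfies $\G_1\Psi=m\Psi$.
\hfill$\square$

\end{document}
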